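\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\artanh}{artanh}

\title{\bf The Nakamura Correspondence beyond the Integers:
Toda Lattices and Tomimatsu--Sato Solutions with Arbitrary
Deformation Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Nakamura conjecture, recently proved by Melikyan and Pinzul,
identifies the Tomimatsu--Sato solution with integer deformation
parameter $n$ with the $n$-th site of a Toda molecule. We extend the
correspondence to every real deformation parameter $\delta$, rotation
included, and we prove a converse.

We show that one step of the two-dimensional Toda lattice is an
explicit B\"acklund transformation $\delta\to\delta+1$ of Nakamura's
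bilinear equations. The asymptotically flat solutions with continuous
$\delta$ are then represented by tau functions which are analytic in
the whole exterior region and satisfy both the four bilinear equations
and the Toda equation. For noninteger $\delta$ the lattice is infinite
in both directions. For integer $\delta$ it is cut off by the zeros of
the Barnes function and becomes Nakamura's molecule. For half-integer
$\delta$ the rotating solutions are obtained from elliptic functions
and one quadrature.

Conversely, every nonconstant rational Ernst potential admitted by the
bilinear equations is, up to a constant M\"obius transformation, a
Tomimatsu--Sato potential with integer $\delta$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A stationary axisymmetric vacuum field is determined by one complex
function of two variables, the Ernst potential $\xi$ \cite{Ernst}. In
prolate spheroidal coordinates $x>1$, $|y|\leq1$, and with
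\begin{equation}
 a=x^2-1,\qquad b=y^2-1,
\end{equation}
the field equation is
\begin{equation}
 (|\xi|^2-1)\left[\partial_x(a\xi_x)-\partial_y(b\xi_y)\right]
 =2\xi^*\left(a\xi_x^2-b\xi_y^2\right).
\label{ernst}
\end{equation}
By an Ernst potential we mean a solution with $|\xi|\not\equiv1$. The
Kerr field is given by
\begin{equation}
 \xi=\psi=px-iqy,\qquad p^2+q^2=1,
\label{psi}
\end{equation}
with $p,q$ real. It is the first member of the Tomimatsu--Sato (TS)
family of rational potentials \cite{TS}, which Yamazaki and Hori
constructed for every positive integer value $n$ of the deformation
parameter $\delta$ \cite{YamazakiHori,Hori}. Cosgrove \cite{Cosgrove}
extended the family to continuous $\delta$. His solutions are
transcendental in general and are governed by an equation of
Painlev\'e VI type. For integer $\delta$ that equation has determinant
solutions, found by Dale \cite{Dale} and recently connected with
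orthogonal polynomials \cite{SilvaMelikyan}.

The link with the Toda system rests on the bilinear equations of
Nakamura and Ohta \cite{NakamuraOhta}. The ratio $\xi=g/f$ solves
Eq.~(\ref{ernst}) if
\begin{equation}
 D_x(g\cdot f-g^*\cdot f^*)=0,\qquad
 D_y(g\cdot f+g^*\cdot f^*)=0,
\label{bil1}
\end{equation}
and
\begin{equation}
 {\cal F}_\delta(g^*\cdot f)=0,\qquad
 {\cal F}_\delta(g^*\cdot g+f^*\cdot f)=0,
\label{bil2}
\end{equation}
where $D$ denotes the Hirota derivative and
\begin{equation}
 {\cal F}_\delta
 =aD_x^2+2x\partial_x+bD_y^2+2y\partial_y-2\delta^2 .
\label{Fop}
\end{equation}
The ordinary derivatives act on the product. Equation~(\ref{bil1})
implies the orthogonality condition
\begin{equation}
 {\rm Re}\,(\xi_x^*\xi_y)=0 .
\label{orth}
\end{equation}

Put $X=a\partial_x$, $Y=b\partial_y$ and $L_\pm=X\pm Y$, and let
$\tau_n[\phi]=\det[L_+^{i-1}L_-^{j-1}\phi]_{i,j=1}^n$, $\tau_0=1$.
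Nakamura \cite{Nakamura} conjectured that
\begin{equation}
 g_n=\tau_n[\psi],\qquad f_n=\tau_{n-1}[L_+L_-\psi]
\label{gnfn}
\end{equation}
satisfy Eqs.~(\ref{bil1}) and (\ref{bil2}) with $\delta=n$ and give
the TS potential. We shall always combine a pair $(g,f)$ into the
polynomial
\begin{equation}
 v=g+\varepsilon f
\end{equation}
in an auxiliary constant $\varepsilon$. Adding $\varepsilon$ to the
seed changes only the first entry of the determinant, so that
$g_n+\varepsilon f_n=\tau_n[\psi+\varepsilon]$. By Jacobi's identity
these functions satisfy, for $\delta=1,2,\ldots$, the Toda equation
\begin{equation}
 {\cal T}(v_\delta)=v_{\delta+1}v_{\delta-1},\qquad
 {\cal T}(v)\equiv vL_+L_-v-(L_+v)(L_-v).
\label{toda}
\end{equation}

Fukuyama, Kamimura and Yu \cite{FKY} proved Eq.~(\ref{bil1}) for the
determinants (\ref{gnfn}), and Eq.~(\ref{bil2}) for $q=0$. Fukuyama
and Koizumi \cite{FK} treated the highest and lowest orders in the
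rotation parameter. Fukuyama \cite{Fukuyama} showed that $g_n$ and
$f_n$ carry the weights $n^2$ and $n^2-1$, and reduced the rotating
problem to identities among minors. He also stressed the question of
why the TS family is organized by an integer. The conjecture was then
settled by Melikyan and Pinzul. They wrote the Yamazaki--Hori
solutions as Pfaffians \cite{MP1}, identified these with the Toda
determinants \cite{MP2}, and proved all four bilinear equations for
every positive integer $n$ \cite{MP3}. In Ref.~\cite{MP3} they also
showed that an Ernst potential obeying Eq.~(\ref{orth}) can be lifted
locally to a solution of the bilinear equations.

In these treatments of the Toda correspondence $n$ is the size of a
matrix, so they do not reach noninteger $\delta$. They also leave open
whether the bilinear equations have other rational solutions. The
present paper settles both points by proving the following statements.

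\medskip\noindent
{\bf (I) Arbitrary deformation parameter.}
{\it Let $p>0$ and $p^2+q^2=1$. For every real $\delta$ there is a
solution $V_\delta$ of Eqs.~(\ref{bil1}) and (\ref{bil2}), real
analytic for $x>1$, $|y|\leq1$, with
\begin{equation}
 V_\delta=x^{\delta^2}
 \left[1+\frac{\delta\,(\varepsilon-iqy)}{px}+O(x^{-2})\right],
\label{asym}
\end{equation}
such that
\begin{equation}
 v_\delta=p^{\delta}\,G(1+\delta)^2\,V_\delta
\label{barnes}
\end{equation}
satisfies the Toda equation (\ref{toda}) for all real $\delta$. Here
$G$ is the Barnes function. One has $v_0=1$, and
$v_n=g_n+\varepsilon f_n$, $v_{-n}=0$ for $n=1,2,\ldots$.}

\medskip\noindent
{\bf (II) Rational solutions.}
{\it A nonconstant Ernst potential which is rational in $x,y$ and
satisfies Eq.~(\ref{orth}) has the form
\begin{equation}
 \xi=\frac{\lambda g_n+\mu f_n}{\mu^*g_n+\lambda^*f_n},
 \qquad |\lambda|\neq|\mu|,
\label{class}
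\end{equation}
for an integer $n\geq1$, real $p,q$ with $p^2+q^2=1$, and complex
constants $\lambda,\mu$.}

\medskip\noindent
{\bf (III) General solutions.}
{\it Let $\xi$ be any nonconstant Ernst potential satisfying
Eq.~(\ref{orth}), and let $\delta^2$ be its weight, the constant
defined in Eq.~(\ref{weight}). Suppose that $\delta$ is real, that
$\delta\notin\mathbb Z+\frac12$, and that $\xi$ is not of the form
(\ref{class}). Then locally there is a solution
$(v_{\delta+j})_{j\in\mathbb Z}$ of the Toda equation such that
$v_\delta$ represents $\xi$, and each $v_{\delta+j}$ satisfies the
bilinear equations with ${\cal F}_{\delta+j}$ and represents a
nonconstant Ernst potential.}

\medskip
The Nakamura conjecture is the case $\delta=1,2,\ldots$ of (I). The
proofs do not use Refs.~\cite{MP1,MP2,MP3}. They are based on the
formula
\begin{equation}
 \tilde g=\rho\,(\chi g+f^*),\qquad
 \tilde f=\rho\,(\chi f+g^*),\qquad \chi=Px-iQy,
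\label{shiftintro}
\end{equation}
for the next site of the lattice. Here $\rho$ is real, and $\chi$ is
the Kerr seed with $p,q$ replaced by functions of $a/b$.

Several ingredients have earlier sources. The reduction of
Eqs.~(\ref{ernst}) and (\ref{orth}) to an ordinary differential
equation in $a/b$ and a linear problem is Cosgrove's idea
\cite{Cosgrove}. We write that equation as the time-dependent Euler
top studied by Dubrovin \cite{Dubrovin}. For Painlev\'e VI itself,
parameter shifts and one-variable Toda equations are due to Okamoto
\cite{Okamoto}, the rational solutions were classified by Mazzocco
\cite{MazzoccoRat}, and the elliptic solutions go back to Picard
\cite{Hitchin,MazzoccoPicard}. It is also well known that the TS
solutions are limits of multi-soliton solutions, with two solitons for
each unit of $\delta$ \cite{TS81}. What we add is the shift
(\ref{shiftintro}) for the two-variable functions $g$ and $f$, its
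identification with the two-dimensional Toda step, and the
consequences (I)--(III).

In Sec.~2 we reduce the bilinear equations to a linear system driven
by the Euler top. Section~3 derives the shift, and Sec.~4 identifies
it with the Toda step and proves (III). Statement (I) is proved in
Sec.~5. Section~6 contains examples, including the half-integer
solutions. Statement (II) is proved in Sec.~7, and Sec.~8 discusses
the results.

\section{Adapted frame and the Euler top}
\label{sec:frame}

Sections~2--4 are local. Functions are real analytic near a generic
point of the region $x>1$, $|y|<1$, so that we may divide by any
quantity that does not vanish identically. We use
\begin{equation}
 c=a-b=x^2-y^2,\qquad t=\frac ab,\qquad
 \alpha=\frac ac=\frac t{t-1},\qquad
 \beta=\frac bc=\frac1{t-1},
\end{equation}
and a dot denotes $t\,d/dt$. Then
\begin{equation}
 \alpha-\beta=1,\qquad y^2\alpha-x^2\beta=1,\qquad
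 \dot\alpha=\dot\beta=-\alpha\beta,
\label{albe}
\end{equation}
and for a function $\phi(t)$,
\begin{equation}
 X\phi=2x\dot\phi,\qquad Y\phi=-2y\dot\phi .
\label{XYt}
\end{equation}

\subsection{Nakamura operator in the adapted frame}

To $v=g+\varepsilon f$ we attach
\begin{equation}
 u=v^\dagger=f^*+\varepsilon g^*,\qquad A=|g|^2-|f|^2 .
\end{equation}
The operation $\dagger$ is an antilinear involution. We assume
$A\neq0$. Then $v,u$ form a basis of the linear polynomials in
$\varepsilon$, and $v^2,uv,u^2$ form a basis of the quadratic ones.
Expand the derivatives of $v$ in this basis:
\begin{equation}
\begin{split}
 Xv&=\left(\tfrac12X\log|A|+i\omega_1\right)v-m\,u,\\
 Yv&=\left(\tfrac12Y\log|A|+i\omega_2\right)v+ik\,u .
\end{split}
\label{frame0}
\end{equation}
Differentiating $A$ shows that $\omega_1$ and $\omega_2$ are real.
Moreover
\begin{equation}
 fXg-gXf=mA,\qquad fYg-gYf=-ikA .
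\label{mk}
\end{equation}
Thus Eq.~(\ref{bil1}) holds exactly when $m$ and $k$ are real, which
we assume from now on. The potential $g/f$ is constant exactly when
$m=k=0$. Multiplying $v$ by a real function does not change
$m,k,\omega_1,\omega_2$.

The derivatives of $u$ follow by applying $\dagger$. The condition
$XYv=YXv$ is then
\begin{equation}
 Ym=-2k\omega_1,\qquad Xk=2m\omega_2,\qquad
 X\omega_2-Y\omega_1=2mk .
\label{compat}
\end{equation}
For $\hat v=|A|^{-1/2}v$ and $\hat u=\hat v^\dagger$ we also have
\begin{equation}
\begin{split}
 X^2\hat v&=(iX\omega_1-\omega_1^2+m^2)\hat v-(Xm)\hat u,\\
 Y^2\hat v&=(iY\omega_2-\omega_2^2+k^2)\hat v+i(Yk)\hat u .
\end{split}
\label{second}
\end{equation}

The pair (\ref{bil2}) says that ${\cal F}_\delta(u\cdot v)=0$
identically in $\varepsilon$. As observed in Ref.~\cite{Fukuyama},
${\cal F}_\delta=a^{-1}D_X^2+b^{-1}D_Y^2-2\delta^2$. We use
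Eq.~(\ref{second}) and the gauge rule
\begin{equation}
 D_X^2(u\cdot v)=|A|\,D_X^2(\hat u\cdot\hat v)+(X^2\log|A|)\,uv,
\label{gauge}
\end{equation}
together with its analogue for $Y$. The result is
\begin{equation}
 \boxed{
 {\cal F}_\delta(u\cdot v)={\cal W}\,uv-{\cal E}\,v^2-{\cal E}^*u^2,
 }
\label{Fframe}
\end{equation}
where
\begin{align}
 {\cal E}&=\frac{Xm-2im\omega_1}{a}+\frac{iYk+2k\omega_2}{b},
\label{Edef}\\
 {\cal W}&=\frac{X^2\log|A|-4\omega_1^2}{a}
          +\frac{Y^2\log|A|-4\omega_2^2}{b}-2\delta^2 .
\label{Wdef}
\end{align}

By Eq.~(\ref{mk}), $X\xi=mA/f^2$ and $Y\xi=-ikA/f^2$. One more
differentiation, with $Xf$ and $Yf$ taken from Eq.~(\ref{frame0}),
gives
\begin{equation}
\begin{split}
 X^2\xi-\frac{2\xi^*(X\xi)^2}{|\xi|^2-1}
 &=\frac A{f^2}(Xm-2im\omega_1),\\
 Y^2\xi-\frac{2\xi^*(Y\xi)^2}{|\xi|^2-1}
 &=-\frac A{f^2}(iYk+2k\omega_2).
\end{split}
\end{equation}
The Ernst equation is therefore ${\cal E}=0$, that is,
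\begin{equation}
 b\,Xm=-2ak\omega_2,\qquad a\,Yk=2bm\omega_1 .
\label{ernstframe}
\end{equation}

\subsection{Normalized solutions and their weight}

Let $\xi$ be a nonconstant Ernst potential satisfying
Eq.~(\ref{orth}). As in Ref.~\cite{MP3}, choose the phase of $f$ so
that $f^2\xi_x$ is real and $f^2\xi_y$ is imaginary, and put
$g=\xi f$. Then Eqs.~(\ref{compat}) and (\ref{ernstframe}) hold, and
together they give
\begin{equation}
 d(m^2)+t\,d(k^2)=0 .
\end{equation}
Its exterior derivative is $dt\wedge d(k^2)=0$. Hence $k$ and $m$
depend only on $t$. Define $h=\dot m/(\alpha k)$ if $k\not\equiv0$,
and $h=0$ otherwise. In both cases Eqs.~(\ref{XYt}), (\ref{compat})
and (\ref{ernstframe}) yield
\begin{equation}
 \omega_1=y\alpha h,\qquad \omega_2=-x\beta h .
\label{omega}
\end{equation}

For any $h(t)$, Eqs.~(\ref{albe}) and (\ref{omega}) imply
$X\omega_2-Y\omega_1=2\dot h$. The conditions (\ref{compat}) thus
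become
\begin{equation}
 \boxed{
 \dot m=\alpha kh,\qquad \dot k=-\beta mh,\qquad \dot h=mk,
 }
\label{top}
\end{equation}
and Eq.~(\ref{ernstframe}) follows from them. In terms of
$(h,-im,ik)$ this is the Euler top of Ref.~\cite{Dubrovin}. It has the
first integral
\begin{equation}
 \boxed{\delta^2=m^2+k^2-h^2,}
\label{weight}
\end{equation}
which we call the weight. It depends only on $\xi$, since the choices
made above affect only the signs of $m,k,h$.

It remains to fix the modulus of $v$. Put
\begin{equation}
 \sigma_1=m^2-\alpha h^2,\qquad \sigma_2=k^2+\beta h^2 .
\label{sigma}
\end{equation}
Then
\begin{equation}
 \sigma_1+\sigma_2=\delta^2,\qquad
 \dot\sigma_1=-\dot\sigma_2=\alpha\beta h^2 .
\label{sigmadot}
\end{equation}
The form $\sigma_1da/a+\sigma_2db/b=\sigma_1dt/t+\delta^2db/b$ is
closed. We may therefore multiply $v$ by a positive function so that
\begin{equation}
 d\log|A|=\sigma_1\frac{da}a+\sigma_2\frac{db}b .
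\label{dlogA}
\end{equation}
Equation~(\ref{frame0}) now reads
\begin{equation}
 \boxed{
 Xv=(x\sigma_1+iy\alpha h)\,v-m\,u,\qquad
 Yv=(y\sigma_2-ix\beta h)\,v+ik\,u .
 }
\label{frame}
\end{equation}

We call $v$ a \emph{normalized solution} if $A\neq0$ and
Eq.~(\ref{frame}) holds for some real functions $m,k,h$ of $t$, with
$\sigma_1,\sigma_2$ given by Eq.~(\ref{sigma}). We call $(m,k,h)$ its
\emph{top}. The top automatically satisfies Eq.~(\ref{top}), by
Eq.~(\ref{compat}). Conversely, for every real solution of
Eq.~(\ref{top}) the linear system (\ref{frame}) is integrable.

For a normalized solution,
\begin{equation}
 X^2\log|A|=2a\sigma_1+4x^2\alpha\beta h^2,\qquad
 Y^2\log|A|=2b\sigma_2+4y^2\alpha\beta h^2 .
\label{ddlogA}
\end{equation}
Since $\alpha/a=\beta/b=1/c$, Eq.~(\ref{Wdef}) reduces to
${\cal W}=2(\sigma_1+\sigma_2-\delta^2)=0$. We have shown that
\emph{a normalized solution of weight $\delta^2$ satisfies all four
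equations (\ref{bil1}) and (\ref{bil2}), and every nonconstant Ernst
potential obeying Eq.~(\ref{orth}) is represented by a normalized
solution.}

The constant linear maps
\begin{equation}
 (g,f)\mapsto(\lambda g+\mu f,\ \mu^*g+\lambda^*f),\qquad
 |\lambda|\neq|\mu|,
\label{group}
\end{equation}
commute with $\dagger$ and act transitively on initial values with
$A\neq0$. Hence two normalized solutions with the same top differ by
such a map.

The basic example is the Kerr solution $v=\psi+\varepsilon$. Here
$A=p^2a+q^2b$, and Eq.~(\ref{frame}) holds with
\begin{equation}
 (m,k,h)=\frac{(pa,\ qb,\ pqc)}{p^2a+q^2b},\qquad
 \sigma_1=\frac{p^2a}{A},\qquad \sigma_2=\frac{q^2b}{A}.
\label{kerrtop}
\end{equation}
Its weight is one.

\section{Shift theorem for the deformation parameter}
\label{sec:shift}

\subsection{The running seed}

Let $v$ be a normalized solution with nonconstant potential and
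nonnegative weight. Let $\delta$ be either square root of the weight,
and put
\begin{equation}
 \nu=2\delta+1,\qquad N=m^2+k^2=\delta^2+h^2\not\equiv0 .
\end{equation}
Define real functions $P,Q,\theta$ of $t$ by
\begin{equation}
 P+iQ=e^{i\theta}=\frac{\delta+ih}{m+ik}.
\label{PQ}
\end{equation}
Equivalently,
\begin{equation}
 \delta=mP-kQ,\quad h=mQ+kP,\quad
 m=\delta P+hQ,\quad k=hP-\delta Q .
\label{lin}
\end{equation}
The running seed is $\chi=Px-iQy$. We also put
\begin{equation}
 B=|\chi|^2-1=aP^2+bQ^2,\qquad
 R=\frac Bc=\alpha-Q^2=\beta+P^2 .
\label{BR}
\end{equation}

Logarithmic differentiation of Eq.~(\ref{PQ}) gives
$N\dot\theta=\delta mk+h(\beta m^2+\alpha k^2)$. Since
$NP=\delta m+hk$, this is
\begin{equation}
 \dot\theta=\beta h+kP=\alpha h-mQ=Rh-\delta PQ .
\label{thetadot}
\end{equation}
We shall also need
\begin{align}
 \dot h&=PQh^2+\delta(P^2-Q^2)h-\delta^2PQ,
\label{hdot}\\
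 \dot R&=\nu P^2Q^2+R\,(P^2-Q^2-R-2PQh).
\label{Rdot}
\end{align}
The first is $\dot h=mk$. The second follows from
$\dot R=-\alpha\beta-2PQ\dot\theta$ and
$\alpha\beta=(R+Q^2)(R-P^2)$. At a zero of $R$ one has
$P^2Q^2=-\alpha\beta\neq0$. Equation~(\ref{Rdot}) therefore shows that
\begin{equation}
 B\not\equiv0\qquad\hbox{if}\quad\delta\neq-\tfrac12 .
\label{nondeg}
\end{equation}

\subsection{The shifted solution}

Assume $B\not\equiv0$ and define three functions of $t$,
\begin{equation}
 \tilde m=\frac{\nu aP}{B}-m,\qquad
 \tilde k=\frac{\nu bQ}{B}+k,\qquad
 \tilde h=\frac{\nu cPQ}{B}-h .
\label{newtop}
\end{equation}
Equations~(\ref{lin}) and (\ref{BR}) give
\begin{equation}
 \tilde m=(\delta+1)P+\tilde hQ,\qquad
 \tilde k=(\delta+1)Q-\tilde hP .
\label{newlin}
\end{equation}
In particular $\tilde m^2+\tilde k^2-\tilde h^2=(\delta+1)^2$.
Factoring the differences of squares in Eq.~(\ref{sigma}), we find
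\begin{equation}
\begin{split}
 \tilde\sigma_1-\sigma_1
 &=\frac{\nu aP}{B}\left[(\tilde m-\tilde hQ)-(m-hQ)\right]
 =(\tilde m+m)P,\\
 \tilde\sigma_2-\sigma_2
 &=\frac{\nu bQ}{B}\left[(\tilde k+\tilde hP)+(k-hP)\right]
 =(\tilde k-k)Q .
\end{split}
\label{newsigma}
\end{equation}

Now consider $w=u+\chi v$. Since $w^\dagger=v+\chi^*u$,
\begin{equation}
 \chi^*w-w^\dagger=Bv .
\label{Bv}
\end{equation}
Equation~(\ref{frame}) and its image under $\dagger$ give
\begin{equation}
\begin{split}
 Xw&=(x\sigma_1-iy\alpha h-m\chi)\,w+Z_1v,\qquad
 Z_1=X\chi+2iy\alpha h\chi+m(\chi^2-1),\\
 Yw&=(y\sigma_2+ix\beta h+ik\chi)\,w+Z_2v,\qquad
 Z_2=Y\chi-2ix\beta h\chi-ik(\chi^2+1),
\end{split}
\label{dw}
\end{equation}
where
\begin{equation}
 X\chi=aP-2x\dot\theta\,(Qx+iPy),\qquad
 Y\chi=-ibQ+2y\dot\theta\,(Qx+iPy).
\end{equation}
The coefficients of $xy$ in $Z_1$ and $Z_2$ are
$2iP(\alpha h-mQ-\dot\theta)$ and $2Q(\dot\theta-\beta h-kP)$. Both
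vanish by Eq.~(\ref{thetadot}). With the same two expressions for
$\dot\theta$, the remaining terms are
\begin{align}
 Z_1&=aP-2ahQ+m\left[(P^2+2Q^2)x^2-Q^2y^2-1\right]
 \nonumber\\
 &=aP-2ahQ+m(2a-B)=\tilde mB,
\\
 iZ_2&=bQ+2bhP+k\left[P^2x^2-(2P^2+Q^2)y^2+1\right]
 \nonumber\\
 &=bQ+2bhP+k(B-2b)=\tilde kB .
\end{align}
We eliminate $v$ from Eq.~(\ref{dw}) by Eq.~(\ref{Bv}), and use
$(\tilde m+m)Q=\alpha(\tilde h+h)$ and
$(\tilde k-k)P=\beta(\tilde h+h)$. This gives
\begin{equation}
\begin{split}
 Xw&=\left\{x[\sigma_1+(\tilde m-m)P]+iy\alpha\tilde h\right\}w
     -\tilde m\,w^\dagger,\\
 Yw&=\left\{y[\sigma_2+(\tilde k+k)Q]-ix\beta\tilde h\right\}w
     +i\tilde k\,w^\dagger .
\end{split}
\label{dw2}
\end{equation}

Finally, let $\rho$ be a nonzero real function with
\begin{equation}
 d\log|\rho|=mP\frac{da}a-kQ\frac{db}b
 =mP\frac{dt}t+\delta\frac{db}b .
\label{rho}
\end{equation}
The form is closed, so $\rho$ exists and is unique up to a real
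constant factor. Multiplying $w$ by $\rho$ adds $2xmP$ and $-2ykQ$ to
the two braces in Eq.~(\ref{dw2}). By Eq.~(\ref{newsigma}), the result
is Eq.~(\ref{frame}) with the top $(\tilde m,\tilde k,\tilde h)$. The
new value of $A$ is $\rho^2BA\neq0$. We have proved the shift theorem:
\begin{equation}
 \boxed{
 \tilde v=\rho\,(v^\dagger+\chi v)
 \ \hbox{ is a normalized solution of weight }(\delta+1)^2 .
 }
\label{shift}
\end{equation}
We call $\tilde v$ a \emph{shift of $v$ with parameter $\delta$}. In
components it is Eq.~(\ref{shiftintro}). Shifts commute with the maps
(\ref{group}).

\subsection{Inversion and termination}
\label{sec:inverse}

Equation~(\ref{newlin}) can be written as
\begin{equation}
 \tilde m+i\tilde k=(\delta+1-i\tilde h)(P+iQ).
\label{newcomplex}
\end{equation}
Suppose first that $\tilde v$ has a nonconstant potential, and shift
it with parameter $-\delta-1$. By Eq.~(\ref{newcomplex}), the
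quantities $P,Q,\chi,B,\nu$ are replaced by $-P,Q,-\chi^*,B,-\nu$.
Equation~(\ref{newtop}) then returns the top $(m,k,h)$. By
Eq.~(\ref{Bv}) the result is a real multiple of $v$, and by
Eq.~(\ref{dlogA}) the multiple is constant. Thus \emph{$v$ is a shift
of $\tilde v$ with parameter $-\delta-1$.}

Suppose instead that $\tilde v$ has a constant potential.
Equation~(\ref{newcomplex}) forces $\delta=-1$ and $\tilde h=0$, and
Eq.~(\ref{newtop}) gives
\begin{equation}
 (m,k,h)=(-aP,\ bQ,\ -cPQ)/B .
\end{equation}
Hence $\dot\theta=\alpha h-mQ=0$. This is the top (\ref{kerrtop}) with
the constants $p=-P$, $q=Q$. Thus \emph{a shift produces a constant
potential only if its parameter is $-1$ and $v$ is a Kerr solution up
to a map (\ref{group}).}

\section{Toda lattice of normalized solutions}
\label{sec:toda}

Let $v$ be as in Sec.~3. We write
${\cal T}(v)=\frac12(D_X^2-D_Y^2)(v\cdot v)$ and evaluate it by
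Eq.~(\ref{second}) and the gauge rule:
\begin{align}
 {\cal T}(v)={}&
 \left[i(X\omega_1-Y\omega_2)+m^2-k^2
 +\tfrac12(X^2-Y^2)\log|A|\right]v^2
 \nonumber\\
 &-\left[Xm-2im\omega_1+iYk+2k\omega_2\right]uv-Nu^2 .
\end{align}
Equations~(\ref{omega}), (\ref{top}) and (\ref{ddlogA}) give
\begin{equation}
 X\omega_1-Y\omega_2=2xy\,mk,\qquad
 \tfrac12(X^2-Y^2)\log|A|=am^2-bk^2-ch^2,
\end{equation}
and the second bracket equals $2h(xk-iym)$. Therefore
\begin{equation}
 {\cal T}(v)=\left[(xm+iyk)^2-ch^2\right]v^2-2h(xk-iym)\,uv-Nu^2 .
\label{Tquad}
\end{equation}

Let a subscript $\pm$ refer to the shifts with parameters $\pm\delta$.
By Eq.~(\ref{PQ}),
\begin{equation}
 N\chi_\pm=h(xk-iym)\pm\delta(xm+iyk).
\label{chipm}
\end{equation}
Since $(xk-iym)^2+(xm+iyk)^2=cN$, we have
$N\chi_+\chi_-=ch^2-(xm+iyk)^2$. The quadratic form (\ref{Tquad})
therefore factorizes:
\begin{equation}
 {\cal T}(v)=-N\,(u+\chi_+v)(u+\chi_-v).
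\end{equation}
Moreover, Eq.~(\ref{rho}) gives
\begin{equation}
 d\log|\rho_+\rho_-|=m(P_++P_-)\frac{dt}t
 =\frac{2mkh}{N}\frac{dt}t=d\log N .
\end{equation}
Given either of $\rho_\pm$, the constant in the other can thus be
chosen so that $\rho_+\rho_-=-N$. The two shifts $v_\pm$ then satisfy
\begin{equation}
 \boxed{{\cal T}(v)=v_+v_- .}
\label{todastep}
\end{equation}

This step can be iterated. By Sec.~\ref{sec:inverse}, $v$ is a shift
of $v_+$ with parameter $-\delta-1$. Hence the constant in the shift
of $v_+$ with parameter $\delta+1$ can be chosen so that the Toda
equation holds at $v_+$, and so on. The same applies on the side of
$v_-$. Only countably many values of $t$ have to be avoided in the
process.

The construction can stop in two ways. The first is $B\equiv0$, which
Eq.~(\ref{nondeg}) excludes when $\delta\notin\mathbb Z+\frac12$. The
second is a constant potential, which is reached only from a Kerr
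solution.

Consider then the lattice through $v_1=\psi+\varepsilon$, for any real
$p,q$ with $p^2+q^2=1$. Equation~(\ref{kerrtop}) gives
$P_-+iQ_-=-p+iq$. Hence $\chi_-=-\psi^*$ and
$v_1^\dagger+\chi_-v_1=-A$. Equation~(\ref{rho}) allows
$\rho_-=-1/A$, so the lower neighbor is $v_0=1$. The upward shifts
have parameters $1,2,\ldots$ and never stop. They produce normalized
solutions $v_n$ of weight $n^2$ obeying Eq.~(\ref{toda}). That
equation determines $v_{n+1}$ from $v_n$ and $v_{n-1}\neq0$, so that
\begin{equation}
 v_n=\tau_n[\psi+\varepsilon]=g_n+\varepsilon f_n .
\label{molecule}
\end{equation}
In particular $g_n,f_n$ satisfy Eqs.~(\ref{bil1}) and (\ref{bil2})
with $\delta=n$, as was first proved in Refs.~\cite{MP2,MP3}.

If a lattice stops in the second way, we reverse the shifts that led
to the Kerr solution. This shows that the starting solution is the
image of some $v_n$ under a map (\ref{group}), so that its potential
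has the form (\ref{class}). In all other cases with
$\delta\notin\mathbb Z+\frac12$ the lattice is infinite in both
directions. This proves (III).

\section{Tomimatsu--Sato lattice for arbitrary $\delta$}
\label{sec:TS}

\subsection{Construction near infinity}

Fix $p>0$ and $q$ with $p^2+q^2=1$, and let $\delta$ be real. The
variable $s=1/t=b/a$ vanishes on the axis and at infinity. We look for
a top which is analytic at $s=0$ with
\begin{equation}
 (m,k,h)\big|_{s=0}=\frac{\delta}{p}\,(1,\ 0,\ q).
\label{initial}
\end{equation}
With $k=s\kappa$, Eqs.~(\ref{top}) and (\ref{initial}) become
\begin{equation}
 m=\frac\delta p-\int_0^s\frac{\kappa h}{1-s'}\,ds',\qquad
 h=\frac{\delta q}p-\int_0^s m\kappa\,ds',\qquad
 \kappa=\frac1s\int_0^s\frac{mh}{1-s'}\,ds' .
\end{equation}
Insert the third equation into the first two. On a sufficiently small
disc this defines a contraction on a ball of bounded holomorphic pairs
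$(m,h)$. Hence the top exists and is unique. It is real for real $s$,
and its weight is $\delta^2$.

Since $\sigma_2=O(s)$, Eq.~(\ref{dlogA}) is solved by
\begin{equation}
 A=a^{\delta^2}\exp\int_0^s\sigma_2\,\frac{ds'}{s'}
 =x^{2\delta^2}\left[1+O(x^{-2})\right].
\end{equation}
In terms of $z=1/x$ and $\hat v=A^{-1/2}v$, the system (\ref{frame})
is
\begin{equation}
 d\hat v=-\frac{ih\,d(yz)}{1-y^2z^2}\,\hat v
 +\frac{m\,dz+i\kappa z^2dy}{1-z^2}\,\hat v^\dagger,
 \qquad s=\frac{bz^2}{1-z^2}.
\label{infty}
\end{equation}
It is integrable and analytic near the segment $z=0$, $|y|\leq1$, and
along that segment it reduces to $d\hat v=0$. It therefore has a
unique solution with $\hat v=1$ at $z=0$. We define
\begin{equation}
 V_\delta=A^{1/2}\hat v .
\end{equation}
The first order in $z$ of Eq.~(\ref{infty}) is the expansion
(\ref{asym}). Note that $V_0=1$ and $V_1=(\psi+\varepsilon)/p$.

On the axis $y=1$ the top is constant, and for $\delta\neq0$
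Eq.~(\ref{infty}) integrates to
\begin{equation}
 \xi(x,1)=p\,\frac{(x+1)^\delta+(x-1)^\delta}
 {(x+1)^\delta-(x-1)^\delta}-iq .
\end{equation}
To compare with Cosgrove's construction, regard $H=m^2+tk^2$ as a
function of $\eta=-t$. Then $H'=-k^2$ and $H-\eta H'=m^2$, and
Eq.~(\ref{top}) gives
\begin{equation}
 \eta^2(1+\eta)^2H''^2
 =4H'(\eta H'-H)\left[H-(1+\eta)H'-\delta^2\right],\qquad
 H=\frac{\delta^2}{p^2}+O(\eta^{-1}).
\end{equation}
These are the equation and the boundary condition of his generalized
TS family \cite{Cosgrove,SilvaMelikyan}.

\subsection{Toda equation and the Barnes normalization}

Let $\delta\neq0$ and apply the two shifts to $V_\delta$. At $s=0$,
\begin{equation}
 N=\frac{\delta^2}{p^2},\qquad P_\pm+iQ_\pm=\pm p+iq,\qquad
 R_\pm=p^2,\qquad \alpha=1,\qquad \beta=0 .
\end{equation}
The shifted tops (\ref{newtop}), with $\nu=1\pm2\delta$, are therefore
analytic at $s=0$, and their values there are
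\begin{equation}
 \frac{\delta\pm1}{p}\,(1,\ 0,\ q).
\end{equation}
By uniqueness they are the tops of $V_{\delta\pm1}$, with the same $p$
and $q$. Equation~(\ref{rho}) gives
\begin{equation}
 \rho_\pm=r_\pm\,a^{\pm\delta}
 \exp\left(-\int_0^skQ_\pm\frac{ds'}{s'}\right),
\end{equation}
and $\rho_+\rho_-=-N$ means $r_+r_-=-\delta^2/p^2$. Since
$\chi_\pm=\pm px+O(1)$, we have
$x^{-(\delta\pm1)^2}v_\pm\to\pm pr_\pm$ as $x\to\infty$. This limit
fixes the map (\ref{group}), so that
\begin{equation}
 v_\pm=\pm pr_\pm V_{\delta\pm1}.
\label{Vshift}
\end{equation}
Equation~(\ref{todastep}) becomes
\begin{equation}
 \boxed{
 {\cal T}(V_\delta)=\delta^2\,V_{\delta+1}V_{\delta-1}.
 }
\label{todaV}
\end{equation}
It holds trivially for $\delta=0$ as well.

The Barnes function is entire, vanishes exactly at $0,-1,-2,\ldots$,
and obeys $G(1)=1$ and $G(1+\delta)=\Gamma(\delta)G(\delta)$. Hence
$G(2+\delta)G(\delta)=\delta\,G(1+\delta)^2$. The factor in
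Eq.~(\ref{barnes}) thus converts Eq.~(\ref{todaV}) into
Eq.~(\ref{toda}). It gives $v_{-n}=0$, $v_0=1$ and
$v_1=\psi+\varepsilon$, and hence Eq.~(\ref{molecule}).

\subsection{Continuation to the exterior region}

It remains to continue $V_\delta$, $\delta\neq0$, to the simply
connected region $x>1$, $|y|\leq1$, where $-\infty<s\leq0$. Here, and
only here, we use the Painlev\'e property of the Euler top: every
local solution of Eq.~(\ref{top}) continues meromorphically along any
path in the $t$ plane that avoids $0$ and $1$
\cite{Dubrovin,Dubrovin2,Miwa}. The system (\ref{frame}) is regular on
the axis, because $k/b$, $\beta/b$ and $\sigma_2/b$ are analytic
there. We therefore have only to cross the isolated curves $s=s_0<0$
on which the top has a pole.

For this purpose use the shift with the positive root of the weight,
again denoted by $\delta$, so that $\nu>0$. The functions $P,Q$ are
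meromorphic, and bounded for real $s$. They are therefore analytic at
$s_0$. By Eq.~(\ref{lin}), $h$ has a pole. By Eq.~(\ref{thetadot}),
$R$ then has a zero, of order $j\geq1$ say, and so $PQ\neq0$ at $s_0$.
Equation~(\ref{hdot}) shows that the pole of $h$ is simple and that
$PQh$ has residue $-1$ in the variable $\log|t|$.
Equations~(\ref{Rdot}) and (\ref{newtop}) give
\begin{equation}
 \frac{\dot R}{R}=PQ(\tilde h-h)+P^2-Q^2-R,\qquad
 \tilde h+h=\frac{\nu PQ}{R}.
\end{equation}
By the first relation, $PQ\tilde h$ has at most a simple pole, with
residue $j-1$. The second relation then forces $j=1$. Thus $\tilde h$
is analytic at $s_0$, and so are $\tilde m$ and $\tilde k$ by
Eq.~(\ref{newlin}).

Near a point of the curve take any normalized solution with this
regular top, and shift it with parameter $-\delta-1$. The seed
$-\chi^*$ and the form (\ref{rho}) for this shift are regular. The
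result is analytic across the curve, and off the curve it is a
normalized solution with top $(m,k,h)$. On the side where $V_\delta$
is already defined, it differs from $V_\delta$ by a constant map
(\ref{group}). Hence $V_\delta$ continues analytically across the
curve. The bilinear and Toda equations persist under continuation, and
(I) is proved.

\section{Examples of the lattice structure}
\label{sec:examples}

\subsection{Nonrotating sector and the rotating $n=2$ solution}

For $q=0$ the top is the constant $(\delta,0,0)$. With $x=\coth\zeta$,
\begin{equation}
 V_\delta=\frac{\cosh\delta\zeta+\varepsilon\sinh\delta\zeta}
 {(\sinh\zeta)^{\delta^2}} .
\label{static}
\end{equation}
For $\delta=n$ the denominator is the hyperbolic background of weight
$n^2$ found in Ref.~\cite{Fukuyama}.

For the upward shift of the Kerr solution, $\rho_+=NA$ and
$\psi^*=-\chi_-$. Equations~(\ref{shiftintro}) and (\ref{chipm}) give
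\begin{align}
 f_2&=NA(\chi_+-\chi_-)=2px(x^2-1)+2iqy(y^2-1),\\
 g_2&=\psi f_2-NA^2=p^2(x^4-1)+q^2(y^4-1)+2ipq\,xy(y^2-x^2),
\end{align}
which are the known TS polynomials.

\subsection{Rotating half-integer solutions}

Consider the shift from $V_{-1/2}$ to $V_{1/2}$, for large $x$. Here
$\delta=-\frac12$ and $\nu=0$, and $\theta=\arcsin q$ at $s=0$. Put
\begin{equation}
 \varphi=\int_0^\theta\frac{d\theta'}{\sqrt{\alpha-\sin^2\theta'}},
 \qquad
 J=\int_0^\theta\sqrt{\alpha-\sin^2\theta'}\,d\theta' .
\end{equation}
At fixed $\theta$,
\begin{equation}
 \partial_\alpha J=\frac\varphi2,\qquad
 \alpha(1-\alpha)\,\partial_\alpha\varphi
 =\frac J2-\frac{PQ}{2\sqrt R}.
\end{equation}
The second identity is checked by differentiating with respect to
$\theta$. Since $\dot\alpha=\alpha(1-\alpha)$, Eq.~(\ref{thetadot})
gives $\dot\varphi=\sqrt R\,h+J/2$. By Eqs.~(\ref{hdot}) and
(\ref{Rdot}), the dot derivative of $\sqrt R\,h$ is
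$-\frac12\sqrt R\,\dot\theta$. Hence
$\ddot\varphi=\dot\alpha\varphi/4$, that is,
\begin{equation}
 \frac{d}{d\alpha}\left[\alpha(1-\alpha)\frac{d\varphi}{d\alpha}\right]
 =\frac\varphi4 .
\end{equation}
This is Picard's linearization \cite{MazzoccoPicard} in the present
variables. The function $\varphi$ is analytic at $\alpha=1$ and equals
$\artanh q$ there. Therefore
\begin{equation}
 \boxed{
 \varphi=\frac2\pi(\artanh q)\,K(1-\alpha),\qquad
 P=\dn(\varphi|\alpha),\qquad Q=\sqrt\alpha\,\sn(\varphi|\alpha).
 }
\label{picard}
\end{equation}
Here $K$ is the complete elliptic integral, and $\alpha$ and
$1-\alpha$ are squared moduli. It follows that
$\sqrt B=\sqrt a\,\cn(\varphi|\alpha)$. The top of $V_{1/2}$ is
\begin{equation}
 \tilde h=\frac{PQ-2\dot\theta}{2R},\qquad
 \tilde m=\frac P2+\tilde hQ,\qquad \tilde k=\frac Q2-\tilde hP .
\end{equation}

The linear system can also be solved. In Eq.~(\ref{frame}), the
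substitution $(g,f)\to(g^*,-f^*)$ changes the top to $(-m,k,-h)$.
Hence if $V_{1/2}=g+\varepsilon f$, then
$V_{-1/2}=g^*-\varepsilon f^*$. Both have the same $A$, so that
$\rho^2B=1$, and $\rho>0$ by Eq.~(\ref{Vshift}). The first component
of the shift becomes the algebraic relation
\begin{equation}
 f=\chi g^*-\sqrt B\,g .
\end{equation}
Put $\Lambda=\sqrt{1+B}+\sqrt B$ and $g=\chi^{1/2}(g'+ig'')$ with
$g',g''$ real. Then $f=\chi^{1/2}(g'/\Lambda-i\Lambda g'')$. Since
$A>0$, we may write $\Lambda g''/g'=\tanh\Theta$. This gives
\begin{equation}
 \boxed{
 \xi_{1/2}=\frac{\Lambda\cosh\Theta+i\sinh\Theta}
 {\cosh\Theta-i\Lambda\sinh\Theta}.
 }
\label{half}
\end{equation}
Up to a common real factor, $g$ and $f$ are $\chi^{1/2}$ times the
numerator and the denominator. Equation~(\ref{mk}) now reads
\begin{equation}
 \frac{\chi}{|\chi|}\,
 \frac{d\log\Lambda+2i|\chi|\,d\Theta}{2\sqrt B}
 =\tilde m\frac{dx}a-i\tilde k\frac{dy}b .
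\end{equation}
Multiplying by $\chi^*$ and taking the imaginary part, we obtain
\begin{equation}
 d\Theta=\frac{\sqrt B}{1+B}
 \left(\tilde mQy\,\frac{dx}a-\tilde kPx\,\frac{dy}b\right).
\label{Theta}
\end{equation}
The constant of integration is fixed by $\Theta\to0$ as $x\to\infty$,
because $f/g\to0$ there. The potentials with
$\delta=\frac32,\frac52,\ldots$ follow from Eqs.~(\ref{PQ}),
(\ref{newtop}) and (\ref{shiftintro}) by algebraic operations, since
$\rho$ cancels in the ratio.

\section{Rational solutions and the integrality of $\delta$}
\label{sec:rational}

Let $\xi$ be a nonconstant rational Ernst potential satisfying
Eq.~(\ref{orth}), and let $v$ be a normalized solution representing
it. With $e=f^*/f$, Eq.~(\ref{mk}) gives
\begin{equation}
 me=\frac{X\xi}{|\xi|^2-1},\qquad ke=\frac{iY\xi}{|\xi|^2-1}.
\label{meke}
\end{equation}
Since $|e|=1$, the functions $m^2$, $k^2$, $mk$ and $e^2$ are rational
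in $x,y$. The pair $t$, $(x-1)/(y-1)$ is a birational coordinate
system, so $m^2,k^2,mk$ are rational functions of $t$. The same holds
for $h$. Indeed $h=m\dot m/(\alpha mk)$ if $mk\not\equiv0$, and
otherwise Eq.~(\ref{top}) gives $h=0$.

\subsection{The weight is a positive integer}

If $mk\equiv0$, one of $m,k$ is zero and the other is a nonzero
constant. By Eq.~(\ref{frame}), $\xi$ is a M\"obius function of
$[(x+1)/(x-1)]^m$ or of $[(1+y)/(1-y)]^k$. The constant must therefore
be an integer, and the weight is its square.

Assume now $mk\not\equiv0$. Then $m,k,h$ are nonzero algebraic
functions of $t$, and we compare the leading orders of their Puiseux
expansions in Eq.~(\ref{top}).

First let $t_0\neq0,1,\infty$ be a pole of one of them. Let their
orders there be $o_1\leq o_2\leq o_3$, with $o_1<0$. The equation for
the function of order $o_1$ gives $o_2+o_3=o_1-1$. Thus $o_3\leq-1$,
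and all three orders are negative. Each equation then gives such a
relation, so that $o_1=o_2=o_3=-1$. By the first two equations of
(\ref{top}), the residue $h_0$ of $h$ in the variable $\log t$ obeys
$\alpha\beta h_0^2=-1$. By Eq.~(\ref{sigmadot}), the rational form
$\sigma_1dt/t$ has a simple pole with residue $1$ at $t_0$.

At $t=0,\infty,1$ use the local variable $z=t,\ 1/t,\ t-1$, and put
$\Omega_1=m,\ k,\ h$, respectively. Let $\Omega_2,\Omega_3$ be the
other two functions. Equation~(\ref{top}) takes the form
\begin{equation}
 z\frac{d\Omega_1}{dz}=zU_1\Omega_2\Omega_3,\qquad
 z\frac{d\Omega_2}{dz}=U_2\Omega_1\Omega_3,\qquad
 z\frac{d\Omega_3}{dz}=U_3\Omega_1\Omega_2 .
\end{equation}
The $U_i$ are analytic and nonzero at $z=0$. The value of $U_2U_3$ is
$1$ at $t=0,\infty$ and $-1$ at $t=1$. Let $o_i$ now be the order of
$\Omega_i$ in $z$. There are three cases.

\begin{enumerate}
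\item[(a)] Exactly one of $o_2,o_3$ is nonzero, say $o_2$. The second
equation gives $o_1=o_2\neq0$, and the first gives $o_1=1+o_2$. This
is impossible.

\item[(b)] Both are nonzero. The last two equations give $o_1=0$,
$o_2=o_3=j$, and $j^2=U_2U_3\Omega_1^2$ at $z=0$. This cannot happen
at $t=1$, because $h$ is a real rational function. At $t=0$ or
$\infty$, $j$ is the order of $h$ and hence an integer. The first
equation requires $1+2j>0$, so that $j\geq1$. Evaluating
Eq.~(\ref{weight}) at $z=0$ gives $\delta^2=j^2$.

\item[(c)] Both are zero. The second equation gives $o_1>0$, and the
first gives $o_1=1$.
\end{enumerate}

If (b) occurs at some point, the weight is a positive integer.
Otherwise (c) holds at all three points. Then
$\sigma_1=m^2-\alpha h^2=\delta^2-k^2-\beta h^2$ vanishes at $t=0$, is
finite at $t=1$, and tends to $\delta^2$ at infinity. The residue
theorem for $\sigma_1dt/t$ shows that $\delta^2$ is the number of
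poles of $\sigma_1$. This number is positive, because
$\dot\sigma_1=\alpha\beta h^2\not\equiv0$. In every case,
\begin{equation}
 \boxed{
 \xi\ \hbox{rational and nonconstant}
 \quad\Longrightarrow\quad \delta^2\in\{1,2,3,\ldots\}.
 }
\label{integer}
\end{equation}

\subsection{Descent to the Kerr solution}

Shifts preserve rationality. Indeed $\chi e$ is rational by
Eqs.~(\ref{chipm}) and (\ref{meke}), and
\begin{equation}
 \tilde\xi=\frac{\chi g+f^*}{\chi f+g^*}
 =\frac{\chi e\,\xi+e^2}{\chi e+e^2\xi^*}.
\end{equation}
Take $\delta>0$. By Sec.~3, the shift with parameter $\delta$ exists
and has a nonconstant potential. Equation~(\ref{integer}) then shows
that both $\delta^2$ and $(\delta+1)^2$ are integers. Thus $\delta$ is
a rational number whose square is an integer, and so $\delta=n$ is an
integer.

Now apply successively the shifts with parameters
$-n,-n+1,\ldots,-1$. They exist by Eq.~(\ref{nondeg}), and by
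Sec.~\ref{sec:inverse} the potential stays nonconstant before the last
step. The last potential has weight zero, so by Eq.~(\ref{integer}) it
is constant. By Sec.~\ref{sec:inverse}, the solution of weight one is
the image of a Kerr solution under a map (\ref{group}). Reversing the
shifts and using Eq.~(\ref{molecule}), we find that $v$ is the image
of $g_n+\varepsilon f_n$ under such a map. This is Eq.~(\ref{class}),
and (II) is proved.

In particular, let $g,f$ be polynomials with $|g|\not\equiv|f|$ and
nonconstant ratio, which satisfy Eqs.~(\ref{bil1}) and (\ref{bil2})
with any real constant in place of $\delta^2$. By Eq.~(\ref{Fframe})
their ratio is an Ernst potential, and it must have the form
(\ref{class}).

\section{Discussion and conclusions}
\label{sec:discussion}

We have shown that the relation between the Toda system and the TS
solutions holds without finite determinants. For a normalized solution
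of the bilinear equations, ${\cal T}(v)$ is a quadratic form in $v$
and $v^\dagger$, and its two linear factors are the solutions with
deformation parameters $\delta\pm1$. This gives the Toda lattice for
the whole continuous TS family at fixed $p$ and $q$, with Nakamura's
molecule as its restriction to the integers.

Two observations of Ref.~\cite{Fukuyama} have direct counterparts
here. The weight $n^2$ is the value of the first integral
(\ref{weight}). By Eq.~(\ref{dlogA}) it is the degree of homogeneity
of $|g|^2-|f|^2$ in $a$ and $b$, and by Eq.~(\ref{asym}) the functions
$g$ and $f$ grow with the powers $\delta^2$ and $\delta^2-1$. The
weight-balanced triple $(g_n^*,f_n,\psi)$ appears in the relation
$\tilde f=\rho(g^*+\chi f)$, with the running seed $\chi$ in place of
$\psi$.

The role of the integers can now be stated precisely. The bilinear
equations and the Toda equation hold for every real $\delta$. For
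$\delta>0$, the TS potential is rational if and only if $\delta$ is an
integer, and this is exactly when its lattice descends to the Kerr
solution and ends.

The results have definite limits. Condition (\ref{orth}) cannot be
dropped from (II): the static potential $(x+y)/(xy+1)$ is rational and
violates it. For the same reason we have not classified all seeds
whose Toda molecules give Ernst potentials, a question raised in
Ref.~\cite{MP2}. Statement (III) omits negative weights, for which
$\delta$ is imaginary. It also omits half-integer $\delta$, where $B$
may vanish identically, although this does not happen in the TS
family. Finally, the analyticity in (I) concerns $g$ and $f$, and does
not exclude curvature singularities of the metric.

\end{document}
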